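\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ey}{\mathbf{e}_y}
\newcommand{\Rp}{\mathbb{R}^2_+}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of uniform regularity and the inviscid limit for compressible non-resistive magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
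We consider the compressible non-resistive magnetohydrodynamics (MHD) equations in the half plane, with no-slip velocity and a magnetic field transverse to the wall. Cui, Li and Xie proved that small solutions obey conormal estimates uniform in the viscosity and converge to a solution of ideal MHD. We give a short proof of their theorem. The conormal norm is written as a weighted norm of ordinary derivatives, and all normal derivatives are then bounded by one recursion, which comes from a damped transport equation. The proof needs four derivatives instead of nine, controls the normal derivatives at every time, and gives a rate of convergence.
\end{abstract}

\section{Introduction}

Magnetohydrodynamics models a conducting fluid together with the magnetic field that it carries. For a viscous compressible fluid without resistivity in $\Rp=\{\xx=(x,y):y>0\}$, the density $\rho^\eps$, the velocity $\vv^\eps=(v_1^\eps,v_2^\eps)$ and the magnetic field $\BB^\eps=(b_1^\eps,b_2^\eps)$ satisfy
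\begin{equation}\label{mhd}
\begin{cases}
\pa_t\rho^\eps+\dv(\rho^\eps\vv^\eps)=0,\\
\rho^\eps(\pa_t\vv^\eps+\vv^\eps\cdot\nabla\vv^\eps)+\nabla p^\eps-(\nabla\times\BB^\eps)\times\BB^\eps=\eps L\vv^\eps,\\
\pa_t\BB^\eps-\nabla\times(\vv^\eps\times\BB^\eps)=0,\qquad \dv\BB^\eps=0.
\end{cases}
\end{equation}
Here $\eps\in(0,1)$, $L=\mu\Delta+(\mu+\lambda)\nabla\dv$ with $\mu>0$ and $\mu+\lambda>0$, and $p^\eps=(\rho^\eps)^\gamma$ with $\gamma\ge1$. We write $U^\eps=(\rho^\eps,\vv^\eps,\BB^\eps)$ and prescribe
\begin{equation}\label{bc}
U^\eps|_{t=0}=U_0^\eps,\qquad \vv^\eps|_{y=0}=0.
\end{equation}
The ideal MHD system is \eqref{mhd} with $\eps=0$.

We first recall some earlier work. For the Navier--Stokes equations with a Navier slip condition, the inviscid limit follows from uniform conormal estimates; see Masmoudi and Rousset \cite{MR}, and Paddick \cite{P} for compressible flow. The no-slip condition usually creates a strong boundary layer. For MHD with a nondegenerate tangential field, Liu, Xie and Yang \cite{LXY1} justified the corresponding Prandtl expansion. A transverse field suppresses the layer. This was shown in \cite{LXY2} for incompressible non-resistive flow, and by Cui, Li and Xie \cite{CLX} for \eqref{mhd}--\eqref{bc}; their later paper \cite{CLX2} includes magnetic diffusion. Elasticity has a similar effect, as shown by Wang and Xie \cite{WX} in conormal spaces and by Gu, Wang and Xie \cite{GWX} in Sobolev spaces, using Lagrangian coordinates. Our purpose is to give a simple proof of the main theorem of \cite{CLX}.

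We keep the functional setting of \cite{CLX}. Fix a smooth weight $\phi(y)$ that has bounded derivatives and is comparable to $\min\{y,1\}$, for instance $y/(1+y)$. For $\alpha=(\alpha_0,\alpha_1,\alpha_2)$, and with $\|\cdot\|$ the norm of $L^2(\Rp)$, put
\[
\ZZ^\alpha=\pa_t^{\alpha_0}\pa_x^{\alpha_1}(\phi\pa_y)^{\alpha_2},\qquad
\|f(t)\|_m^2=\sum_{|\alpha|\le m}\|\ZZ^\alpha f(t)\|^2,\qquad
\|f\|_{H^m_{co}}^2=\int_0^t\|f(s)\|_m^2\,ds.
\]
Time derivatives at $t=0$ are computed from the equations. With $\ey=(0,1)$, let
\[
\Lambda^m(T)=\Big\{(\rho,\vv,\BB):\ \sum_{i=0}^2\int_0^T\|\pa_y^i(\rho-1,\vv,\BB-\ey)\|_{m-i}^2\,dt<\infty\Big\}.
\]
With $M=\diag(\mu,2\mu+\lambda)$, the energy functional of \cite{CLX} reads
\begin{align*}
N_m(t)={}&\sum_{|\alpha|\le m}\sup_{0\le s\le t}\int_{\Rp}\Big(\rho^\eps|\ZZ^\alpha\vv^\eps|^2+|\ZZ^\alpha(\BB^\eps-\ey)|^2+\frac{|\ZZ^\alpha(p^\eps-1)|^2}{\gamma p^\eps}\Big)(s)\,d\xx\\
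&+\eps\mu\|\nabla\vv^\eps\|_{H^m_{co}}^2+\eps(\mu+\lambda)\|\dv\vv^\eps\|_{H^m_{co}}^2\\
&+\sum_{i=1}^2\Big(\|\pa_y^i(\vv^\eps,b_1^\eps,p^\eps)\|_{H^{m-i}_{co}}^2+\eps^2\|M\pa_y^{i+1}\vv^\eps\|_{H^{m-i}_{co}}^2\Big).
\end{align*}

\begin{theorem}[Uniform regularity and inviscid limit]\label{main}
Let $m\ge4$ be an integer and let $T_0>0$. There are constants $\sigma_0,C>0$, depending only on $m,T_0,\gamma,\mu,\lambda,\phi$, with the following property. Let $\eps\in(0,1)$ and $T\le T_0$, and let $U^\eps\in\Lambda^m(T)$ be a classical solution of \eqref{mhd}--\eqref{bc} with
\begin{equation}\label{data}
\sum_{i=0}^2\|\pa_y^i(\rho^\eps-1,\vv^\eps,\BB^\eps-\ey)(0)\|_{m-i}^2\le\sigma\le\sigma_0.
\end{equation}
Then $\frac12\le p^\eps\le\frac32$, and for all $t\in[0,T]$,
\begin{equation}\label{est}
N_m(t)+\sum_{i=0}^2\|\pa_y^i(\rho^\eps-1,p^\eps-1,\vv^\eps,\BB^\eps-\ey)(t)\|_{m-i}^2\le C\sigma.
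\end{equation}

Moreover, for a family of such solutions on $[0,T]$, suppose that $U_0^\eps\to U_0^0$ uniformly as $\eps\to0$. Then the ideal MHD system has a unique solution $U^0\in\Lambda^m(T)$ with initial value $U^0_0$ and $\vv^0|_{y=0}=0$, and
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\|(U^\eps-U^0)(t)\|_{W^{1,\infty}(\Rp)}\le C\big(\eps+\|U_0^\eps-U_0^0\|_{L^\infty}\big)^{1/8}\longrightarrow0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{CLX}. There $m\ge9$, and the quantity added to $N_m(t)$ is at most $C\eps$ times the sum in \eqref{est}. Two points left implicit there are spelled out here: the convergence of the data, which is part of the conclusion at $t=0$, and the boundary condition that $U^0$ inherits. As in \cite{CLX}, the viscous solution is given and we do not construct it; note that \eqref{data} includes no compatibility conditions. The normalization $b_2^\eps|_{y=0}=1$ is not needed.

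Let us explain the argument. Put $\ww=(b_1,1-p)$ and $K=\diag(1,\gamma)$. If nonlinear terms and $x$-derivatives are dropped, the system becomes $\pa_t\ww=K\pa_y\vv$ and $\pa_y\ww+\eps M\pa_y^2\vv=\pa_t\vv$. Therefore
\[
\eps\,\pa_t(\pa_y\ww)+KM^{-1}\pa_y\ww=KM^{-1}\pa_t\vv .
\]
By the first and the last of these equations, a $y$-derivative of either $\vv$ or $\ww$ costs one tangential derivative, uniformly in $\eps$. This mechanism is known. For the density it goes back to Matsumura and Nishida \cite{MN}. Tan and Wang \cite{TW} used it recursively for non-resistive MHD, at fixed viscosity and in Lagrangian coordinates, and it underlies the treatment of the cross terms in \cite[Section 4]{CLX}. For ideal MHD with a transverse field, the recovery of normal derivatives is in Yanagisawa and Matsumura \cite{YM}.

What we add is a way of running this mechanism that removes most of the computation. We differentiate the equations only with $\pa_t,\pa_x,\pa_y$, and multiply by a weight afterwards. The damped equation bounds the resulting norm at each time, and this norm is an algebra norm, so the nonlinear terms need no individual treatment. One recursion, Lemma \ref{step}, then replaces the eight separate estimates in \cite{CLX} for the first and second normal derivatives of $v_1,v_2,p,b_1$. It reduces the whole bound to the energy estimate for $\pa_t$ and $\pa_x$ alone. Finally, a stability estimate takes the place of compactness in the inviscid limit.

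Section 2 contains the product estimates, Section 3 the energy estimate, and Section 4 the recursion. Theorem \ref{main} is proved in Section 5. The Appendix checks that the computations are legitimate for every solution in $\Lambda^m(T)$.

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\eps$, and $A\simeq B$ if also $B\lesssim A$. The symbol $\pa$ denotes any of $\pa_0=\pa_t$, $\pa_1=\pa_x$, $\pa_2=\pa_y$. Further, $\pa^\alpha=\pa_t^{\alpha_0}\pa_x^{\alpha_1}\pa_y^{\alpha_2}$, $D_t=\pa_t+\vv\cdot\nabla$ and $a_+=\max\{a,0\}$. The superscript $\eps$ is dropped when possible.

\section{Preliminaries}

All norms in this section are taken at a fixed time. Set $\omega_j=\phi^{(j-2)_+}$ and
\[
\|f\|_X^2=\sum_{|\alpha|\le m}\|\omega_{\alpha_2}\pa^\alpha f\|^2,\qquad
\|f\|_Y^2=\sum_{|\alpha|\le m-1}\|\phi^{(\alpha_2-1)_+}\pa^\alpha f\|^2 .
\]
By induction, $(\phi\pa_y)^j-\phi^j\pa_y^j$ is a combination of the operators $\phi^l\pa_y^l$, $l<j$, with bounded coefficients. Since $\phi$ is bounded, it follows that
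\begin{equation}\label{equiv}
\|f\|_r^2\simeq\sum_{|\alpha|\le r}\|\phi^{\alpha_2}\pa^\alpha f\|^2,\qquad
\sum_{i=0}^2\|\pa_y^if\|_{m-i}^2\simeq\|f\|_X^2\simeq\|f\|_Y^2+\sum_{k=0}^2\|\pa_kf\|_Y^2 .
\end{equation}
The one-dimensional embedding $H^1\subset L^\infty$, used in $x$, in $y$, or in both, gives
\begin{equation}\label{sob}
\begin{aligned}
\|\phi^{(\alpha_2-1)_+}\pa^\alpha f\|_{L^\infty_xL^2_y}+\|\phi^{\alpha_2}\pa^\alpha f\|_{L^2_xL^\infty_y}&\lesssim\|f\|_Y,&&|\alpha|\le m-2,\\
\|\phi^{\alpha_2}\pa^\alpha f\|_{L^\infty}&\lesssim\|f\|_Y,&&|\alpha|\le m-3.
\end{aligned}
\end{equation}
In particular, $\|f\|_{L^\infty}+\|\pa f\|_{L^\infty}\lesssim\|f\|_X$.

\begin{lemma}\label{product}
If $\alpha=\alpha^1+\dots+\alpha^n$ and $|\alpha|\le m-1$, then
\begin{equation}\label{prod}
\|\phi^{(\alpha_2-1)_+}\pa^{\alpha^1}f_1\cdots\pa^{\alpha^n}f_n\|\lesssim\|f_1\|_Y\cdots\|f_n\|_Y .
\end{equation}
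Consequently, for $S=Y$ and for $S=X$,
\begin{equation}\label{alg}
\|fg\|_S\lesssim\|f\|_S\|g\|_S,\qquad \|\Phi(f)-\Phi(0)\|_S\le C\|f\|_S .
\end{equation}
Here $\Phi$ is smooth on a compact convex set containing $0$ and the values of $f$, and $C$ depends on $\Phi$ and on an upper bound for $\|f\|_Y$.
\end{lemma}

\begin{proof}
Undifferentiated factors are bounded by \eqref{sob}, so we may assume that $n\ge2$ and that every $\alpha^l\ne0$. Put first a factor with the most $y$-derivatives. Then
\[
(\alpha_2-1)_+=(\alpha_2^1-1)_++\alpha_2^2+\dots+\alpha_2^n,
\]
and we split the weight accordingly. If $n=2$, both orders are at most $m-2$, and we use $L^\infty_xL^2_y$ for the first factor and $L^2_xL^\infty_y$ for the second. If $n\ge3$, all orders are at most $m-3$, and we use $L^2$ for the first factor and $L^\infty$ for the others. This proves \eqref{prod}. The Leibniz and chain rules give \eqref{alg} for $Y$. The case of $X$ follows from \eqref{equiv}, because $\pa(fg)=f\pa g+g\pa f$ and $\pa\Phi(f)=\Phi'(f)\pa f$.
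\end{proof}

\begin{lemma}\label{commutator}
Let $|\alpha|\le m$ and $j=\alpha_2$, and suppose that $\vv|_{y=0}=0$. Then
\begin{align}
\|\phi^j[\pa^\alpha,f]\pa g\|&\lesssim\|f\|_X\|g\|_X,\label{com1}\\
\|[\omega_j\pa^\alpha,\vv\cdot\nabla]g\|&\lesssim\|\vv\|_X\|g\|_X.\label{com2}
\end{align}
\end{lemma}

\begin{proof}
The commutator $[\pa^\alpha,f]\pa g$ is a sum of terms $\pa^\beta f\,\pa^{\alpha-\beta}\pa g$ with $0\ne\beta\le\alpha$. Apply \eqref{prod} to $\pa g$ and a first derivative of $f$, which we take to be $\pa_yf$ if $\beta_2\ge1$. This bounds every term with the weight $\phi^{(j-1)_+}$, and so proves \eqref{com1}. It also bounds the term with the weight $\omega_j$ if $\beta_2\ge1$ or $j\le1$.

For \eqref{com2}, it remains to consider $v_2\omega_j'\pa^\alpha g$ and the terms $\omega_j\pa^\beta\vv\cdot\pa^{\alpha-\beta}\nabla g$ with $\beta_2=0$, $j\ge2$ and $1\le|\beta|\le m-2$. The first is harmless, since $|v_2|\lesssim\phi\|\vv\|_X$ and $\phi|\omega_j'|\lesssim\omega_j$. In the others $\pa^\beta\vv$ vanishes at $y=0$. Hence $|\pa^\beta\vv|\lesssim\phi(y)\Gamma(x)$, where $\Gamma(x)=\|\pa^\beta\vv(x,\cdot)\|_{H^2(0,\infty)}$, and the term is at most $C\,\Gamma\,|\phi^{j-1}\pa^{\alpha-\beta}\nabla g|$. If $|\beta|=1$, then $\|\Gamma\|_{L^\infty_x}\lesssim\|\vv\|_X$ because $m\ge4$, and the last factor is bounded in $L^2$ by $\|\nabla g\|_Y$. If $|\beta|\ge2$, then $\|\Gamma\|_{L^2_x}\lesssim\|\vv\|_X$, and \eqref{sob} bounds the last factor in $L^\infty_xL^2_y$ by $C\|\nabla g\|_Y$.
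\end{proof}

\section{Conormal Energy Estimates}

Let $V=(p-1,\vv,\BB-\ey)$ and $E(t)=\|V(t)\|_X^2$. In this section and the next we work on a time interval $[0,T']$ on which
\begin{equation}\label{apriori}
E(t)\le\kappa .
\end{equation}
The small constant $\kappa\le1$ is independent of $\eps$ and $T'$. We first require it to ensure $|V|\le\frac12$, and we decrease it once more in Lemma \ref{normal}.

We use the classical symmetric form of the equations. For $\Psi=(\pi,\uu,\hh)$ define
\[
\PP\Psi=\sum_{k=0}^2A_k(V)\pa_k\Psi:=
\begin{pmatrix}
(\gamma p)^{-1}D_t\pi+\dv\uu\\
\rho D_t\uu+\nabla\pi+b_1\nabla h_1+b_2\nabla h_2-\BB\cdot\nabla\hh\\
D_t\hh+\BB\dv\uu-\BB\cdot\nabla\uu
\end{pmatrix}.
\]
Then \eqref{mhd} gives
\begin{equation}\label{sym}
\PP V=\eps(0,L\vv,0).
\end{equation}
The matrices $A_k$ are symmetric and smooth in $V$, and $A_0=\diag((\gamma p)^{-1},\rho,\rho,1,1)$ is uniformly positive. The boundary form
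\[
A_2\Psi\cdot\Psi=v_2A_0\Psi\cdot\Psi+2u_2(\pi+\BB\cdot\hh)-2b_2\,\uu\cdot\hh
\]
vanishes where $\vv=\uu=0$. Thus, if $\uu|_{y=0}=0$,
\begin{equation}\label{identity}
\frac{d}{dt}\int_{\Rp}A_0\Psi\cdot\Psi\,d\xx=2\langle\PP\Psi,\Psi\rangle+\int_{\Rp}\Big(\sum_{k=0}^2\pa_kA_k\Big)\Psi\cdot\Psi\,d\xx .
\end{equation}

\begin{lemma}\label{energy}
Let $|\alpha|\le m$ and $j=\alpha_2$. Under \eqref{apriori},
\[
\|\phi^j\pa^\alpha V(t)\|^2+\eps\int_0^t\|\phi^j\pa^\alpha\nabla\vv\|^2\,ds\lesssim E(0)+\int_0^t\big(E^{3/2}+jE\big)\,ds .
\]
\end{lemma}

\begin{proof}
Take $\Psi=\phi^j\pa^\alpha V$, whose velocity component vanishes at $y=0$, and write $\zz=\pa^\alpha\vv$. By \eqref{sym},
\[
\PP\Psi=\eps(0,\phi^jL\zz,0)-\sum_{k=0}^2\phi^j[\pa^\alpha,A_k]\pa_kV+j\phi'\phi^{j-1}A_2\pa^\alpha V .
\]
By \eqref{com1} and \eqref{alg}, the sum over $k$ has $L^2$ norm $\lesssim E$. The last term has $L^2$ norm $\lesssim jE^{1/2}$. One integration by parts gives
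\[
2\langle\phi^jL\zz,\phi^j\zz\rangle\le-2\mu\|\phi^j\nabla\zz\|^2+Cj\|\phi^j\nabla\zz\|E^{1/2}\le-\mu\|\phi^j\nabla\zz\|^2+CjE .
\]
Since $\|\Psi\|+\|\pa_kA_k\|_{L^\infty}\lesssim E^{1/2}$, the lemma follows on integrating \eqref{identity}.
\end{proof}

\section{Normal Derivative Estimates}

We sort the terms of the norm by their number $j$ of $y$-derivatives. Recall that $\ww=(b_1,1-p)$. With sums over $|\alpha|\le m$, $\alpha_2=j$, let
\[
E_j=\sum\|\omega_j\pa^\alpha V\|^2,\qquad G_j=\sum\|\omega_j\pa^\alpha\nabla\vv\|^2,\qquad H_j=\sum\|\omega_j\pa^\alpha\ww\|^2 .
\]
Thus $E=\sum_{j=0}^mE_j$. We also put
\[
F_j=E_j+\eps^2G_j,\qquad F=\sum_{j=0}^mF_j=E+\eps^2\|\nabla\vv\|_X^2 .
\]

\subsection{Removing one normal derivative}

\begin{lemma}\label{step}
Under \eqref{apriori}, there are constants $c_*,C_*>0$ such that, for $1\le j\le m$,
\begin{align}
E_j&\lesssim H_j+E_{j-1}+E^2,\label{rec1}\\
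\eps H_j'+c_*F_j&\le C_*(F_{j-1}+EF).\label{rec2}
\end{align}
\end{lemma}

\begin{proof}
Write $L\vv=M\pa_y^2\vv+\pa_x\ell(\nabla\vv)$, where $\ell$ is linear with constant coefficients. The equations for $(b_1,p)$ and for $\vv$ become
\begin{align}
D_t\ww-K\pa_y\vv&=(0,\gamma\pa_xv_1)+Q_1,\label{eqw}\\
\pa_y\ww+\eps M\pa_y^2\vv&=\pa_t\vv+(\pa_xp+\pa_xb_2,0)-\eps\pa_x\ell(\nabla\vv)+Q_2,\label{eqv}
\end{align}
where $K=\diag(1,\gamma)$ and
\begin{align*}
Q_1&=\big((b_2-1)\pa_yv_1-b_1\pa_yv_2,\ \gamma(p-1)\dv\vv\big),\\
Q_2&=(\rho-1)\pa_t\vv+\rho\vv\cdot\nabla\vv+(\pa_xb_2-\pa_yb_1)(b_2-1,-b_1).
\end{align*}
By \eqref{equiv} and \eqref{alg},
\begin{equation}\label{quad}
\|Q_1\|_Y+\|Q_2\|_Y+\|\vv\cdot\nabla\ww\|_Y\lesssim E,\qquad \eps^2\|Q_1\|_X^2\lesssim EF .
\end{equation}
Fix $\alpha$ with $|\alpha|\le m$ and $\alpha_2=j$, and write $\pa^\alpha=\pa^\beta\pa_y$. From the definitions and $\omega_j\lesssim\omega_{j-1}$,
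\begin{equation}\label{lower}
\|\omega_j\pa^\beta f\|\le\|f\|_Y,\qquad
\|\omega_j\pa^\beta(\pa_tV,\pa_xV)\|^2\lesssim E_{j-1},\qquad
\|\omega_j\pa^\beta\pa_x\nabla\vv\|^2\lesssim G_{j-1}.
\end{equation}
Apply $\omega_j\pa^\beta$ to \eqref{eqw} and to $\pa_yb_2=-\pa_xb_1$. By \eqref{quad} and \eqref{lower}, we get $\|\omega_j\pa^\alpha(\vv,b_2)\|^2\lesssim E_{j-1}+E^2$. This proves \eqref{rec1}.

Next, set
\[
W=\omega_j\pa^\alpha\ww,\qquad \Theta=\eps\,\omega_j\pa^\alpha\pa_y\vv,\qquad R=(F_{j-1}+EF)^{1/2}\ge E .
\]
Apply $\omega_j\pa^\beta$ to \eqref{eqv} and $\eps\omega_j\pa^\alpha$ to \eqref{eqw}. Note that $\pa^\alpha\pa_x\vv=\pa^\beta\pa_x\pa_y\vv$. Hence \eqref{quad}, \eqref{lower} and the commutator bound \eqref{com2} give
\begin{equation}\label{pair}
\|W+M\Theta\|\lesssim R,\qquad \|\eps D_tW-K\Theta\|\lesssim R .
\end{equation}
Eliminating $\Theta$, we obtain the damped transport equation
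\[
\|\eps D_tW+KM^{-1}W\|\lesssim R .
\]
The matrix $KM^{-1}$ is diagonal; let $\nu>0$ be its smaller entry. Since $\vv|_{y=0}=0$,
\begin{equation}\label{transport}
\frac{d}{dt}\|W\|^2=2\langle D_tW,W\rangle+\int_{\Rp}|W|^2\dv\vv\,d\xx ,
\end{equation}
and the last term is $\lesssim E\|W\|\le R\|W\|$. Young's inequality and summation over $\alpha$ yield
\begin{equation}\label{damp}
\eps H_j'+\nu H_j\le CR^2 .
\end{equation}
Finally, the first inequality in \eqref{pair} and the last in \eqref{lower} give $\eps^2G_j\lesssim H_j+R^2$. With \eqref{rec1}, this shows that $F_j\lesssim H_j+R^2$, so \eqref{damp} implies \eqref{rec2}.
\end{proof}

\subsection{Reduction to tangential derivatives}

The quantities $E_0$ and $G_0$ involve only the operators $\pa_t^{\alpha_0}\pa_x^{\alpha_1}$, applied to $V$ and $\nabla\vv$. They control all the others.

\begin{lemma}\label{normal}
If $\kappa$ in \eqref{apriori} is small enough, then
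\[
E(t)\lesssim E(0)+\sup_{0\le s\le t}E_0(s)+\eps\int_0^tG_0\,ds,\qquad
\int_0^tF\,ds\lesssim E(0)+\int_0^tF_0\,ds .
\]
\end{lemma}

\begin{proof}
Let $\theta=\min\{1,c_*/(2C_*)\}$ and $H=\sum_{j=1}^m\theta^jH_j$. Multiply \eqref{rec2} by $\theta^j$ and sum over $j$:
\[
\eps H'+\frac{c_*}2\sum_{j=1}^m\theta^jF_j\le C_*F_0+mC_*EF .
\]
For small $\kappa$ the last term can be absorbed, and we find $\eps H'+cF\le CF_0$ with some $c>0$. Integration gives the second assertion. Since $H\le F$, we also have $\eps H'+cH\le CF_0$, and therefore
\begin{align*}
H(t)&\le H(0)+\frac C\eps\int_0^te^{-c(t-s)/\eps}\big(E_0+\eps^2G_0\big)(s)\,ds\\
&\lesssim E(0)+\sup_{0\le s\le t}E_0(s)+\eps\int_0^tG_0\,ds .
\end{align*}
Iterating \eqref{rec1} gives $E\lesssim H+E_0+E^2$. For small $\kappa$ this means $E\lesssim H+E_0$, which proves the first assertion.
\end{proof}

\section{The Proof of Theorem \ref{main}}

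\subsection{Uniform regularity}

By \eqref{data}, \eqref{equiv} and \eqref{alg}, we have $E(0)\lesssim\sigma$. Insert Lemma \ref{energy} with $j=0$ into Lemma \ref{normal}. As long as \eqref{apriori} holds, this gives
\[
E(t)\le C_1\Big(\sigma+\int_0^tE^{3/2}\,ds\Big),
\]
where we take $C_1$ so large that also $E(0)\le C_1\sigma$. Choose $\sigma_0$ with $2C_1\sigma_0\le\kappa$ and $T_0(2C_1)^{3/2}\sigma_0^{1/2}<1$. If $E\le2C_1\sigma$ on $[0,t]$, then the inequality above gives $E(t)<2C_1\sigma$. As $E$ is continuous (Lemma \ref{regular}), it follows that
\begin{equation}\label{bound}
E(t)\le2C_1\sigma\qquad\text{for all }t\in[0,T].
\end{equation}
Now Lemma \ref{energy}, for all $\alpha$, and the second part of Lemma \ref{normal} give
\[
\eps\int_0^T\|\nabla\vv\|_m^2\,dt+\eps^2\int_0^T\|\nabla\vv\|_X^2\,dt\lesssim(1+T_0)\sigma .
\]
By \eqref{equiv}, this bounds the terms of $N_m$ that carry a factor $\eps$ or $\eps^2$. All other terms in \eqref{est} are bounded by \eqref{bound}, since $\|\rho-1\|_X^2\lesssim E$ by \eqref{alg}. This proves \eqref{est}.

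\subsection{Inviscid limit}

Let $V$ and $\tilde V$ correspond to two of the solutions, with parameters $\eps$ and $\tilde\eps$. By \eqref{bound}, their first derivatives are uniformly bounded, and $\|L\vv\|+\|L\tilde\vv\|\lesssim1$. With $\PP$ the operator associated with $V$,
\[
\PP(V-\tilde V)=(0,\eps L\vv-\tilde\eps L\tilde\vv,0)-\sum_{k=0}^2\big(A_k(V)-A_k(\tilde V)\big)\pa_k\tilde V .
\]
The data converge only in $L^\infty$, so we localize. Fix $\xx_0\in\Rp$ and set
\[
\chi(\xx)=\exp\big(-\sqrt{1+|\xx-\xx_0|^2}\,\big),\qquad\Psi=\chi\,(V-\tilde V).
\]
Since $|\nabla\chi|\le\chi$, we have $\|\PP\Psi\|\lesssim\|\Psi\|+\eps+\tilde\eps$. The velocity component of $\Psi$ vanishes at $y=0$. Hence \eqref{identity} and Gronwall's inequality give, uniformly in $\xx_0$,
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|\Psi(t)\|\lesssim\delta:=\eps+\tilde\eps+\|(V-\tilde V)(0)\|_{L^\infty}.
\end{equation}
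By \eqref{bound}, $\Psi$ and $\pa_x\Psi$ are bounded in $H^2(\Rp)$. Interpolation gives $\|\Psi\|_{H^1}\lesssim\delta^{1/2}$. Now apply
\[
\|g\|_{L^\infty}^4\lesssim\|g\|\,\|\pa_xg\|\,\|\pa_yg\|\,\|\pa_x\pa_yg\|,
\]
which is the one-dimensional inequality $\|g\|_{L^\infty}^2\le2\|g\|_{L^2}\|g'\|_{L^2}$ used in each variable, to $g=\Psi$ and $g=\nabla\Psi$. We get $\|\Psi\|_{W^{1,\infty}}\lesssim\delta^{1/8}$. As $\chi(\xx_0)=e^{-1}$, $\nabla\chi(\xx_0)=0$ and $\xx_0$ is arbitrary,
\begin{equation}\label{cauchy}
\sup_{0\le t\le T}\|(V-\tilde V)(t)\|_{W^{1,\infty}}\lesssim\delta^{1/8}.
\end{equation}

Thus $V^\eps$, and with it $U^\eps$, is a Cauchy family in $C([0,T];W^{1,\infty})$ as $\eps\to0$. The limit $U^0$ lies in $\Lambda^m(T)$ by \eqref{est} and weak lower semicontinuity. It takes the initial value $U_0^0$ and satisfies $\vv^0|_{y=0}=0$. It solves the ideal system because $\eps L\vv^\eps\to0$ in $L^2$. Letting $\tilde\eps\to0$ in \eqref{cauchy} gives \eqref{rate}.

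Finally, any solution of the ideal problem in $\Lambda^m(T)$ is bounded and Lipschitz, with density bounded away from zero (see the first paragraph of the Appendix). The proof of \eqref{stab} therefore applies to two such solutions with the same data, with $\eps=\tilde\eps=0$ and $\delta=0$. This gives uniqueness and completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Regularity at Fixed Viscosity}

The computations above need no justification for smooth decaying solutions. Here we check by standard arguments that they hold for all solutions in $\Lambda^m(T)$. Constants may now depend on $\eps$ and on the solution. For such a solution, $\omega_{\alpha_2}\pa^\alpha(\rho-1,\vv,\BB-\ey)\in H^1_tL^2\subset C_tL^2$ when $|\alpha|\le m-1$. Since $m\ge4$, the solution is bounded and Lipschitz in $(t,\xx)$, and the continuity equation keeps $\rho$ away from zero. By \eqref{alg}, $\|V\|_Y$ is bounded and $E\in L^1(0,T)$. These facts hold also for $\eps=0$.

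\begin{lemma}\label{regular}
Let $\eps>0$, and let $U\in\Lambda^m(T)$ solve \eqref{mhd}--\eqref{bc} and satisfy \eqref{data}. Then $\|\nabla\vv\|_X\in L^2(0,T)$, and $\omega_{\alpha_2}\pa^\alpha V\in C([0,T];L^2)$ for $|\alpha|\le m$. The identities \eqref{identity} and \eqref{transport} hold, in time-integrated form, for the functions used in Lemmas \ref{energy} and \ref{step}.
\end{lemma}

\begin{proof}
The momentum equation and \eqref{alg} give $\|L\vv\|_Y\in L^2(0,T)$. If $\beta_2=0$ and $|\beta|\le m-1$, then $\pa^\beta\vv\in L^2_tH^1_0$, so $\pa^\beta\vv\in L^2_tH^2$ by elliptic regularity for $L$. This controls every term of $G_0$ except $\nabla\pa_t^m\vv$.

For that term, let $\zz=\pa_t^{m-1}\vv$. It belongs to $L^2_t(H^2\cap H^1_0)\cap H^1_tL^2\subset C_tH^1_0$ and solves $\rho\pa_t\zz-\eps L\zz=g$, where
\[
g=\pa_t^{m-1}\big((\nabla\times\BB)\times\BB-\nabla p-\rho\vv\cdot\nabla\vv\big)-[\pa_t^{m-1},\rho]\pa_t\vv .
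\]
By \eqref{com1}, $\pa_tg\in\mathcal N:=L^2_tH^{-1}+L^1_tL^2$. By \eqref{data}, $g(0)+\eps L\zz(0)=(\rho\pa_t^m\vv)(0)\in L^2$. Extend $\zz$ and $\rho$ to $t<0$ by their initial values, and $g$ by $-\eps L\zz(0)$. The equation then persists, and $g$ has a jump in $L^2$ at $t=0$. With $f^h=(f(t)-f(t-h))/h$,
\[
\rho\pa_t\zz^h-\eps L\zz^h=g^h-\rho^h\,\pa_t\zz(t-h),\qquad\zz^h(0)=0,
\]
and the right side is bounded in $\mathcal N$ uniformly in $h$. Testing with $\zz^h$ and letting $h\to0$ gives $\pa_t^m\vv\in L^2_tH^1_0$. Hence $G_0\in L^1(0,T)$. The relation $M\pa_y^2\vv=L\vv-\pa_x\ell(\nabla\vv)$ and \eqref{lower} give $G_j\lesssim G_{j-1}+\|L\vv\|_Y^2$, so $\|\nabla\vv\|_X\in L^2(0,T)$.

Next, let $j=\alpha_2$, and let $f$ be a component of $\omega_j\pa^\alpha(p-1,\BB-\ey)$ or of $\phi^j\pa^\alpha(p-1,\BB-\ey)$. Then $f\in L^2_tL^2$, and $D_tf\in L^1_tL^2$ by the equations, \eqref{alg} and \eqref{com2}. Since $|\vv|\lesssim y$, this remains true when $f$ and $\vv$ are extended by zero to $y<0$. By Friedrichs' lemma (see \cite[Lemma II.1]{DL}), the commutator of a spatial mollifier with $\vv\cdot\nabla$, applied to $f$, tends to zero in $L^2_tL^2$. Mollifying in $\xx$, we conclude that $f\in C_tL^2$ and that
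\begin{equation}\label{chain}
\frac{d}{dt}\int af^2\,d\xx=\int\Big(2afD_tf+\big(\pa_ta+\dv(a\vv)\big)f^2\Big)\,d\xx
\end{equation}
for every bounded Lipschitz function $a$. This contains \eqref{transport}.

As for the velocity, $\pa_t(\omega_j\pa^\alpha\vv)\in L^2_tL^2$ if $\alpha\ne(m,0,0)$, and $\pa_t^{m+1}\vv\in\mathcal N$ by the equation for $\zz$. So $\uu=\phi^j\pa^\alpha\vv\in L^2_tH^1_0$ always satisfies $\pa_t(\sqrt\rho\,\uu)\in\mathcal N$. Mollifying in $t$, as in the Lions--Magenes lemma, gives $\uu\in C_tL^2$ and $\frac{d}{dt}\|\sqrt\rho\,\uu\|^2=2\langle\pa_t(\sqrt\rho\,\uu),\sqrt\rho\,\uu\rangle$. This proves the stated continuity. Add the last formula to \eqref{chain}, taken with $a=(\gamma p)^{-1}$ for the pressure and $a=1$ for the magnetic field, and read the coupling terms in the duality of $H^{-1}$ and $H^1_0$. The result is \eqref{identity}.
\end{proof}

\end{document}
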